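\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\F{{\mathbb F}}
\def\bc{{\mathbf c}}
\def\bu{{\mathbf u}}
\def\bw{{\mathbf w}}
\def\0{{\mathbf 0}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\G{\Gamma}
\def\D{\Delta}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\def\sg{\sigma}
\def\ML{\mathsf{ML}}
\def\bar{\overline}

\title[The Decoding Complexity of LDPC Codes]
{On the Maximum-Likelihood Decoding Complexity of\\
Arbitrary Low-Density Parity-Check Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximum-likelihood (ML) decoding of a linear code can be carried out on a
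tree realization in time exponential in the treewidth of the code. Good
codes have large treewidth. This rules out only one method of decoding,
and there are codes of large treewidth that can be ML decoded in polynomial
time. It is therefore natural to ask whether some well-designed good code
on a sparse graph with cycles has an efficient ML decoder.

We answer this question for low-density parity-check (LDPC) codes. We prove
that every binary $[n,k,d]$ code with parity checks of weight at most $\D$
has as a minor the cut-set code of every graph with at most
$d\,(k/(\D n\log n))^{c}$ edges, where $c$ is an absolute constant. Nothing
else is assumed about the Tanner graph. Consequently, soft-decision ML
decoding is NP-hard, under non-uniform reductions, for \emph{every} LDPC
family with positive rate, polynomial minimum distance and polynomially
spaced lengths. Under a non-uniform exponential time hypothesis, ML decoding
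of any LDPC code of positive rate requires circuits of size
$2^{\Omega(d/\log^c n)}$. Polynomial-time ML decoding then forces
polylogarithmic minimum distance, and for every asymptotically good LDPC
family, decoding on a tree is optimal up to a polylogarithmic factor in the
exponent.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

Message passing on a cycle-free realization of a linear code performs exact
maximum-likelihood (ML) decoding, at a cost governed by the largest local
constraint code in the realization \cite{For01},\cite{For03}. For the best
such realization of a binary code $\cC$, the cost is about
$2^{\kappa(\cC)}$ operations per symbol, where $\kappa(\cC)$ is the
treewidth of $\cC$. Kashyap \cite{K1} studied treewidth as a measure of ML
decoding complexity, and conjectured that codes of small treewidth cannot be
asymptotically good. He confirmed this in \cite{K3}, by showing that an
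$[n,k,d]$ code has treewidth $\Omega(kd/(n\log n))$. Good codes with simple
local constraints must therefore be realized on graphs with cycles. The basic
examples are the low-density parity-check (LDPC) codes \cite{Gal62}, which
include expander codes \cite{SS96}.

A lower bound on treewidth is, however, a statement about one algorithm. The
cycle code of a cubic expander graph is an LDPC code whose treewidth is
linear in its length, and yet it can be ML decoded in polynomial time by
matching techniques; see \cite{K2}. Cycle codes of positive rate have at most
logarithmic minimum distance. The question behind the conjecture of \cite{K1}
is whether a code can combine large distance with efficient ML decoding,
\emph{by any method}.

The classical hardness theorems do not answer this question. They show that
ML decoding is NP-hard for the class of all linear codes \cite{BMvT}, for
certain algebraic classes \cite{GV05},\cite{Cheng}, and for particular codes
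even after preprocessing \cite{BN90}. Each exhibits hard codes, and leaves
room for a designer to choose easy ones. Guruswami and Vardy \cite{GV05}
pointed out that a useful code family with a polynomial-time ML decoder would
be regarded as a breakthrough. LDPC codes are plausible candidates, since Xu
and Hassibi \cite{XH07} showed that certain asymptotically good expander
codes can be ML decoded exactly in \emph{expected} polynomial time, in a
range of rates below capacity.

We show in this paper that, in the worst case, every LDPC code of positive
rate and large distance is hard to decode. Our main result,
Theorem~\ref{main_theorem}, is unconditional. It states that a binary
$[n,k,d]$ code with parity checks of weight at most $\D$ can be shortened and
punctured to the cut-set code of \emph{any} graph with at most
$$
d \left(\frac{k}{\D\, n \log n}\right)^{c}
$$
edges, where $c$ is an absolute constant. An ML decoder for the code therefore
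solves the maximum cut problem on all such graphs. The consequences are drawn
in Section~\ref{complexity_section}. Unless NP has polynomial-size circuits,
no LDPC family with positive rate, distance $n^{\Omega(1)}$ and polynomially
spaced lengths has polynomial-size ML decoders. Under a non-uniform form of
the exponential time hypothesis, the decoders must have size
$2^{\Omega(d/\log^c n)}$. This is tight up to the power of the logarithm. In
particular, treewidth does determine the exponent of ML decoding complexity,
up to a polylogarithmic factor, for every asymptotically good LDPC family.
This conclusion is similar in spirit to a theorem of Marx \cite{Marx} on
constraint satisfaction. There, only the graph is fixed, and the reduction
chooses the constraints. Here the constraints are fixed as well, and the
reduction chooses only the channel output.

The closest structural result that we know of is due to Nelson and van Zwam
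\cite{NvZ}. Assuming a structure theorem for matroids announced by Geelen,
Gerards and Whittle, they showed that each fixed binary code is a minor of
some member of any asymptotically good binary family. This extended an
earlier result of Kashyap \cite{K2}. More recently, Davies \emph{et al.}\
\cite{DHKMU} proved that a cosimple matroid of large girth, represented over
a fixed finite field, has a minor that is the cycle matroid of a large clique
or its dual. These results do not require sparse checks, but they are
qualitative. For a hardness result, the minor must have size polynomial in
the codelength. For good LDPC codes, ours has nearly linear size, as is the
case for minors of expander graphs \cite{KR96}.

It is tempting to prove the theorem by drawing the desired graph inside the
Tanner graph of the code. There are two obstacles. First, a vertex of the
drawing must copy a bit in at least three directions, which cycle codes cannot
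do. We show that after random shortening, minimum distance forces every long
run of equal coordinates to branch. Second, the coordinates in a drawing may
satisfy parity checks that are sums of very many rows of the parity-check
matrix, and that cannot be seen in the drawing. We remove their effect by
further shortening, guided by a potential function. This step is a worst-case,
linear-algebraic form of the pinning technique of \cite{Mon08},\cite{RT12},
and the potential is modelled on the predimensions of Hrushovski \cite{Hru93}.

Our lower bounds concern worst-case, soft-decision decoding of binary codes.
They say nothing about typical channel noise. They also do not cover codes
all of whose parity-check matrices are dense.

Section~\ref{background_section} contains definitions and the statement of
the main theorem. In Section~\ref{prep_section}, we shorten the given code to
one with strong expansion properties, and fix the parameters of the
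construction. The vertices of the drawing are constructed in
Section~\ref{cluster_section}, and its edges in Section~\ref{lead_section}.
They are assembled in Section~\ref{minor_section}. Decoding complexity is
treated in Section~\ref{complexity_section}, and open problems in
Section~\ref{conclusion}. Two lemmas of a purely graph-theoretic nature are
proved in appendices.

\section{Background on Codes and Minors\label{background_section}}

All codes are binary and linear, and $\log$ denotes the logarithm to the
base~2. We identify a vector $\bu \in \F_2^I$ with its support, so that
$|\bu|$ is its Hamming weight. For $J \subseteq I$, we write
$\bar{J} = I - J$.

\subsection{Minors and Minimal Words}

Let $\cC$ be a code on the index set $I$. For $J \subseteq I$, the projection
of $\cC$ onto $J$ is denoted by $\cC|_J$. For $Z \subseteq I$, set
$$
\cC^Z = \{\bc \in \cC:\ \bc|_Z = \0\}.
$$
A \emph{minor} of $\cC$ is a code equal, up to the naming of coordinates, to
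$\cC^Z|_J$ for disjoint sets $Z$ and $J$. The coordinates in $Z$ are said to
be \emph{shortened}, and those outside $Z \cup J$ \emph{punctured}. A minor of
a minor is a minor.

A \emph{minimal word} of a code is a nonzero codeword that contains no other
nonzero codeword.

\begin{lemma}
If $A \subseteq A'$, then every minimal word of $\cC|_A$ is the projection of
a minimal word of $\cC|_{A'}$.
\label{extend_lemma}
\end{lemma}
\begin{proof}
Given a minimal word $\bu$ of $\cC|_A$, choose an extension
$\bu' \in \cC|_{A'}$ of least weight. If a nonzero $\bw \in \cC|_{A'}$ were
properly contained in $\bu'$, then $\bw|_A$ would be $\bu$ or $\0$. Hence
$\bw$ or $\bu'+\bw$ would be a lighter extension.
\end{proof}

\subsection{Ranks and Circuits}

For $A,Z \subseteq I$, define $r(A \mid Z) = \dim(\cC^Z|_A)$ and
$r(A) = r(A \mid \emptyset)$. Each coordinate is a linear functional on
$\cC^Z$. Let $\langle A\rangle_Z$ be the span of the functionals given by the
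coordinates in $A$. Then $r(A \mid Z) = \dim \langle A\rangle_Z$, and
\begin{equation}
r(A \mid Z) - r(A \mid Z \cup X)
= \dim\left(\langle A\rangle_Z \cap \langle X\rangle_Z\right).
\label{meet_eq}
\end{equation}
When this quantity is zero, we say that $A$ is \emph{skew to $X$ modulo $Z$}.
An equivalent condition is $\cC^{Z \cup X}|_A = \cC^Z|_A$. Skewness passes to
subsets of $A$ and of $X$.

The set $A$ is \emph{independent modulo $Z$} if $r(A \mid Z) = |A|$. A
\emph{circuit modulo $Z$} is a minimal non-empty set on which every word of
$\cC^Z$ has even weight. We omit ``modulo $Z$'' when $Z = \emptyset$. If $A$
is skew to $X$ modulo $Z$, then the circuits and independent sets contained in
$A$ are the same modulo $Z$ as modulo $Z \cup X$. We will use the following
standard facts \cite{oxley}, which apply equally to each code $\cC^Z$.
\begin{itemize}
\item[(F1)] A set on which every codeword has even weight is a disjoint union
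of circuits.
\item[(F2)] If $P$ is a circuit and $X$ is a proper subset of $P$, then $X$ is
independent, and $P-X$ is a circuit modulo $X$.
\item[(F3)] Call two elements of $A$ equivalent if they are equal, or lie in a
common circuit contained in $A$. This is an equivalence relation. Its classes
are the \emph{components} of $A$, and $\cC|_A$ is the direct sum of its
projections onto them.
\end{itemize}

We also need a lemma of Seymour: if a largest circuit of a connected matroid
is contracted, then all circuits of the resulting matroid are strictly
smaller. Applied to the matroid of a parity-check matrix of $\cC|_A$, it
reads as follows.

\begin{lemma}[Seymour; see \cite{DOO},\cite{DKO}]
Suppose that $|A| \geq 2$, and that $A$ has only one component. If $\bu$ is a
minimal word of $\cC|_A$ of largest weight, then every minimal word of
$\cC|_{A-\bu}$ has weight less than $|\bu|$.
\label{seymour_lemma}
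\end{lemma}

\subsection{Cut-Set Codes}

Graphs may have loops and parallel edges, and isolated vertices are ignored.
The \emph{cut-set code} $\cC[\cG]$ of a graph $\cG$ has index set $E(\cG)$. It
consists of the vectors $(\alpha_a + \alpha_{a'},\ aa' \in E(\cG))$, for
$\alpha \in \F_2^{V(\cG)}$. Deleting an edge punctures this code, and
contracting an edge shortens it. Hence, if $\cG$ is a minor of a graph $\G$,
then $\cC[\cG]$ is a minor of $\cC[\G]$.

A code has \emph{check weight at most $\D$} if it has a parity-check matrix
with at most $\D$ ones in each row. No bound on column weights is imposed. For
such an $[n,k,d]$ code, with $n,\D \geq 2$ and $k \geq 1$, we set
\begin{equation}
\Lam = \D\,\frac{n}{k}\,\log n.
\label{Lam_def}
\end{equation}
Thus $\Lam \geq 2$, and $\Lam = O(\log n)$ for codes of bounded check weight
whose rate is bounded away from zero.

\begin{theorem}
There is an absolute constant $c$ with the following property. If $\cC$ is an
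$[n,k,d]$ code of check weight at most $\D$, then $\cC[\cG]$ is a minor of
$\cC$ for every graph $\cG$ with at most $d/\Lam^c$ edges.
\label{main_theorem}
\end{theorem}

The proof occupies Sections~\ref{prep_section}--\ref{minor_section}. We make
no attempt to optimize $c$. A quantity will be called \emph{moderate} if it is
at most $\Lam^{c_0}$ for some absolute constant $c_0$.

\section{Preparing the Code\label{prep_section}}

\subsection{A Shortened Code with Expansion}

The hypotheses of Theorem~\ref{main_theorem} enter the proof only through the
next proposition. Property (A2) is known as confinement in the literature on
quantum codes \cite{QVRC}. The extremal choice that gives (A3) and (A4) adapts
a familiar way of finding an expander inside a graph \cite{KS96}.

\begin{proposition}
Let $\cC$ be as in Theorem~\ref{main_theorem}. There are a moderate integer
$K \geq \max\{2,\log n\}$, a code $\cC_0$ obtained by shortening $\cC$, with
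index set $I$ of size $N \geq d$, and an indexed family $\cH$ of subsets of
$I$, called \emph{checks}, such that the following hold in $\cC_0$.
\begin{itemize}
\item[(A1)] Each check is a circuit of size between $2$ and $K$, and each
coordinate lies in at most $K$ checks.
\item[(A2)] Each $\bu \in \F_2^I$ with $|\bu| < d/2$ has odd weight on at
least $|\bu|/K$ checks.
\item[(A3)] For each $U \subseteq I$, at least $\min\{|U|,|\bar{U}|\}/K$
checks meet both $U$ and $\bar{U}$.
\item[(A4)] For each $X \subseteq I$, we have
$\sum_{h \in \cH} \left(r(h) - r(h \mid X)\right) \leq K|X|$.
\end{itemize}
\label{prep_prop}
\end{proposition}

\begin{proof}
Fix a parity-check matrix of $\cC$ with $n-k$ rows, each of weight at most
$\D$. At most $k/4$ coordinates lie in more than $4\D n/k$ rows.

Form a random set $S$ by taking each coordinate independently with probability
$k/(8n)$, and put $\theta = (8n/k)\ln(4n)$. Distinct vectors of weight less
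than $d/2$ have distinct syndromes. So at most $n^j$ of them violate exactly
$j$ rows, and only $\0$ violates none. A vector of weight more than $\theta j$
is disjoint from $S$ with probability at most $(4n)^{-j}$. Now
$\sum_{j \geq 1} n^j (4n)^{-j} = 1/3$, while $\Pr[|S| > k/4] \leq 1/2$. Hence
we can fix $S$, with $|S| \leq k/4$, so that
\begin{equation}
\text{each $\bu$ disjoint from $S$ with $|\bu| < d/2$ violates at least
$|\bu|/\theta$ rows.}
\label{confine_eq}
\end{equation}
Let $Z_0$ consist of $S$ and the coordinates that lie in more than $4\D n/k$
rows. Then $\dim(\cC^{Z_0}) \geq k/2$.

For a set $Z$ of coordinates, define
$$
\Phi(Z) = \sum_{\text{rows } h} r(h \mid Z) + \sum_{i} r(\{i\} \mid Z)
\ \leq\ (\D+1)n,
$$
where $i$ ranges over all coordinates, and put $\eta = 1/\log((\D+1)n)$. Among
the sets $Z \supseteq Z_0$ with $\cC^Z \neq \{\0\}$, choose one that maximizes
$\dim(\cC^Z)/\Phi(Z)^{1+\eta}$. Let $I$ be the set of coordinates that are not
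identically zero on $\cC^Z$, and let $\cC_0 = \cC^Z|_I$. Clearly $|I| \geq d$.
Write $k_0 = \dim(\cC_0)$ and $\beta = \Phi(Z)/k_0$. Since
$((\D+1)n)^\eta = 2$, comparison with $Z_0$ gives $\beta \leq 4(\D+1)n/k$. By
the choice of $Z$, for every $X \subseteq I$,
\begin{equation}
\frac{\dim(\cC^{Z \cup X})}{k_0}
\leq \left(\frac{\Phi(Z \cup X)}{\Phi(Z)}\right)^{1+\eta}.
\label{extremal_eq}
\end{equation}

For each row $h$, use (F1) to split $h \cap I$ into disjoint circuits of
$\cC_0$. These circuits form the family $\cH$. None is a singleton, as $\cC_0$
has no zero coordinate. Note that a vector in $\F_2^I$ belongs to $\cC_0$ if
and only if it has even weight on every check. Property (A1) holds once
$K \geq 4\D n/k$, and by (\ref{confine_eq}), (A2) holds once $K \geq \theta$.

From (\ref{extremal_eq}), we have $\Phi(Z \cup X)/\Phi(Z) \geq 1 - |X|/k_0$,
so that $\Phi(Z) - \Phi(Z \cup X) \leq \beta|X|$. By (\ref{meet_eq}), the rank
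lost by a check is at most the rank lost by the row it came from. Each row
yields at most $\D$ checks, so (A4) holds once $K \geq \D\beta$.

Finally, let $(U,\bar{U})$ be a partition of $I$, and put
$$
x = \frac{\Phi(Z \cup \bar{U})}{\Phi(Z)}, \qquad
y = \frac{\Phi(Z \cup U)}{\Phi(Z)}, \qquad
w = \frac{\min\{|U|,|\bar{U}|\}}{\Phi(Z)}.
$$
The subcodes $\cC^{Z \cup \bar{U}}$ and $\cC^{Z \cup U}$ of $\cC^Z$ have
disjoint supports, so $x+y \leq 1$. The second sum in $\Phi$ shows that
$1-x \geq w$ and $1-y \geq w$. By symmetry, we may assume that $x \leq 1/2$.
As $0 < \eta \leq 1$,
$$
x^{1+\eta} + y^{1+\eta} \ \leq\ 2^{-\eta}(1-y) + y \ \leq\ 1 - w\eta/2.
$$
By (\ref{extremal_eq}), the sum of the two subcodes thus has codimension at
least $k_0 w\eta/2 = \eta\min\{|U|,|\bar{U}|\}/(2\beta)$ in $\cC^Z$. On the
other hand, a word of $\cC^Z$ lies in this sum whenever it has even weight on
$h \cap U$ for each check $h$ that meets both $U$ and $\bar{U}$. So the
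codimension is at most the number of such checks, and (A3) holds once
$K \geq 2\beta/\eta$. All the lower bounds required of $K$ are moderate.
\end{proof}

From here to the end of Section~\ref{minor_section}, we write $\cC$ for the
code $\cC_0$, and all ranks are taken in this code.

\subsection{The Host Graph}

Let $m$ be an integer with $1 \leq m \leq d/\Lam^c$. Our construction will
lose a small fraction of the edges that it attempts to produce. We therefore
aim at a graph that tolerates such losses. Let $q$ be the least integer with
$2^q \geq 8m$, and put $\rho = 37(q+1)$. The \emph{host graph} $\G$ is the
simple graph on $\{0,1\}^q \times \{1,\ldots,\rho\}$ in which two distinct
vertices are adjacent if their first components differ in at most one
position. It has $M = \rho 2^q$ vertices, each of degree less than
$g = \rho(q+1)$.

\begin{lemma}
Let $\G'$ be obtained from $\G$ by deleting at most $2^q/(32(q+1))$ edges.
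Then every graph $\cG$ with at most $m$ edges is a minor of $\G'$. Moreover,
there is a Boolean circuit of size polynomial in $m$, depending on $\G'$, that
takes $\cG$ as input and lists the edges of $\G'$ to be deleted and
contracted.
\label{host_lemma}
\end{lemma}

The proof, by two-phase random routing \cite{VB81}, is in
Appendix~\ref{host_app}. In view of the lemma, Theorem~\ref{main_theorem} is a
consequence of the following statement.

\begin{proposition}
If $c$ is large enough, then $\cC[\G']$ is a minor of $\cC$ for some $\G'$ as
in Lemma~\ref{host_lemma}.
\label{host_prop}
\end{proposition}

\subsection{Regions and Parameters}

Set
\begin{equation}
\eps = \frac{1}{240g^2}, \quad L = 6K^3, \quad
\lambda = \frac{4gK^2L^2}{\eps}, \quad
\ell = \frac{16K^3L\lambda}{\eps}, \quad p = K^2\ell^2.
\label{local_params}
\end{equation}
The numbers $1/\eps$, $L$, $\lambda$, $\ell$ and $p$ are moderate integers.

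Let $G$ be the graph on $I$ in which two coordinates are adjacent if they lie
in a common check. A \emph{clique model} in $G$ is a collection of $p$ disjoint
connected sets of vertices, called \emph{branch sets}, every two of which are
joined by an edge. Its \emph{region} is the union of all the checks that meet
a branch set.

\begin{lemma}
There is a moderate integer $b \geq p$ such that, if $N \geq b$, then $G$
contains at least $N/b$ vertex-disjoint clique models, each with a region of
size at most $b$.
\label{region_lemma}
\end{lemma}

This follows from (A3) and a separator theorem; see
Appendix~\ref{region_app}. With $b$ in hand, set
\begin{equation}
\begin{aligned}
\sg &= M(3b+\lambda+gKL), &\qquad
\sg' &= \sg\left(1 + \frac{3b+\lambda+2KL}{\eps}\right), \\
s &= \frac{4K^2L\sg'}{\eps}, &
z &= \frac{32K^2bs}{\eps}.
\end{aligned}
\label{global_params}
\end{equation}
Each of these is at most $m$ times a moderate quantity whose exponent does not
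depend on $c$. We now choose $c$ so large that $m \leq d/\Lam^c$ implies
\begin{equation}
d \ \geq\ 24K^2bz/\eps.
\label{room_eq}
\end{equation}
This is the only requirement on $c$. Note that $s$, $\ell$ and $3b$ are all at
most $z$.

By (\ref{room_eq}), we have $N \geq b$. Fix clique models as in
Lemma~\ref{region_lemma}. We call their indices \emph{seeds}, and write $B_v$
for the region of the seed $v$. Random seeds are always uniformly distributed.

\section{A Construction of Stable Clusters\label{cluster_section}}

If $\phi$ is a minimal word of $\cC^Z|_Y$, then shortening $Z$ and $Y - \phi$
leaves the coordinates in $\phi$ equal to one free bit. A set $Y$ used in this
way will be called a \emph{cluster}, and will represent a vertex of $\G$. We
need $\phi$ to be heavy, and we need the checks around $Y$ to be affected very
little by later shortening.

\subsection{Heavy Minimal Words}

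\begin{lemma}
Suppose that every check meeting the clique model of the seed $v$ is a circuit
modulo $Z$. Then $\cC^Z|_{B_v}$ has a minimal word of weight at least $\ell$.
\label{heavy_lemma}
\end{lemma}
\begin{proof}
Suppose not. Working in the code $\cC^Z$, we construct sets
$B_v = A_0 \supseteq A_1 \supseteq \cdots$ and nonzero words
$\bu_1,\bu_2,\ldots$. Call a branch set \emph{spoiled} once some check meets
both it and one of the words constructed so far. We maintain the property that
all checks meeting an unspoiled branch set lie in the current set $A_{j-1}$.

These checks are circuits, and the branch sets are connected and pairwise
adjacent. So, as long as some branch set is unspoiled, the checks lie in a
single component $A'_j$ of $A_{j-1}$. This component has at least two
elements, and $\cC^Z|_{A'_j} \neq \{\0\}$. Let $\bu_j$ be a minimal word of
$\cC^Z|_{A'_j}$ of largest weight, and put $A_j = A'_j - \bu_j$.

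By (F3), $\bu_j$ is a minimal word of $\cC^Z|_{A_{j-1}}$. Our assumption and
Lemma~\ref{seymour_lemma} thus give $\ell > |\bu_1| > |\bu_2| > \cdots$. Each
coordinate of a word spoils at most $K^2$ branch sets, and $p = K^2\ell^2$.
Hence the process runs for at least $\ell$ steps. This produces $\ell$
distinct positive integers less than $\ell$, which is absurd.
\end{proof}

\subsection{Closed Sets}

For a check $h$ and sets $Y,Z \subseteq I$, define
$$
\psi_h(Y \mid Z) = r(h \mid Z) - r(h \mid Z \cup Y), \qquad
\Psi(Y \mid Z) = \sum_{h \in \cH} \psi_h(Y \mid Z).
$$
These quantities are non-negative, and
\begin{equation}
\Psi(Y \cup X \mid Z) = \Psi(Y \mid Z) + \Psi(X \mid Z \cup Y).
\label{chain_eq}
\end{equation}
We say that $Z$ is \emph{$a$-closed} if $\Psi(X \mid Z) \leq a|X|$ for all $X$.
Property (A4) says that $\emptyset$ is $K$-closed.

\begin{lemma}
For each set $Z$ and each $a > 0$, there is a set $X$ such that $Z \cup X$ is
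$a$-closed and $\Psi(X \mid Z) \geq a|X|$.
\label{closure_lemma}
\end{lemma}
\begin{proof}
Choose $X$ to maximize $\Psi(X \mid Z) - a|X|$, and apply (\ref{chain_eq}).
\end{proof}

Our potential function is
$$
\delta(Y \mid Z) = 8K^2\, r(Y \mid Z) - \Psi(Y \mid Z).
$$

\begin{lemma}
Let $Z$ be $4K$-closed, let $Z' \supseteq Z$, and put
$j = r(Y \mid Z) - r(Y \mid Z')$. Then,
\begin{itemize}
\item[(a)] $\delta(Y \mid Z) \geq 4K^2\, r(Y \mid Z)$;
\item[(b)] $\delta(Y \mid Z') \leq \delta(Y \mid Z) - 4K^2 j$; and
\item[(c)] if $j = 0$, then $\psi_h(Y \mid Z') \geq \psi_h(Y \mid Z)$ for
every check $h$.
\end{itemize}
\label{delta_lemma}
\end{lemma}
\begin{proof}
Replacing $Y$ by a maximal subset that is independent modulo $Z$, we see that
$\Psi(Y \mid Z) \leq 4K\, r(Y \mid Z)$. This gives (a).

By (\ref{meet_eq}), the space $V = \langle Y\rangle_Z \cap \langle Z'\rangle_Z$
has dimension $j$. Restriction of functionals from $\cC^Z$ to $\cC^{Z'}$ maps
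$\langle h\rangle_Z \cap \langle Y\rangle_Z$ into
$\langle h\rangle_{Z'} \cap \langle Y\rangle_{Z'}$, with kernel
$\langle h\rangle_Z \cap V$. Therefore,
$$
\psi_h(Y \mid Z') \geq \psi_h(Y \mid Z) - \dim(\langle h\rangle_Z \cap V),
$$
which gives (c). The sum of the spaces $\langle h\rangle_Z \cap V$, over all
checks $h$, is spanned by at most $j$ vectors, each lying in some
$\langle h\rangle_Z$. It is thus contained in $\langle X\rangle_Z$ for a set
$X$ of size at most $Kj$. Hence
$$
\sum_{h \in \cH} \dim(\langle h\rangle_Z \cap V)
\leq \Psi(X \mid Z) \leq 4K^2 j,
$$
and (b) follows.
\end{proof}

\subsection{The Clusters}

The next proposition separates the effect of a large set $X$, common to all
seeds, from that of a small set $X'$ that may depend on the seed. It is
essential that the bound in part (b) does not involve the size of the cluster.

\begin{proposition}
There are a set $Z$ with $|Z| \leq z$, and for each seed $v$ a set
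$Y_v \supseteq B_v$ with $|Y_v| \leq 3b$, having the following property. For
each $X$ with $|X| \leq s$, there is a set $T(X)$ of at most $4K|X|$ checks
such that, for all but an $\eps$ fraction of the seeds $v$,
\begin{itemize}
\item[(a)] $Y_v$ is skew to $X$ modulo $Z$; and
\item[(b)] for every set $X'$, all but at most $8K^2|X'|$ of the checks
outside $T(X)$ are skew to $X \cup X'$ modulo $Z \cup Y_v$.
\end{itemize}
\label{cluster_prop}
\end{proposition}

\begin{proof}
For a $4K$-closed set $Z$, define
$$
D(v,Z) = \min_{Y \supseteq B_v} \delta(Y \mid Z).
$$
By Lemma~\ref{delta_lemma}, this is an integer between $0$ and $8K^2b$, and it
does not increase when $Z$ is replaced by a larger $4K$-closed set.

Start with $Z = \emptyset$, and repeat the following step for as long as
possible. If there is a $4K$-closed $Z' \supseteq Z$ with $|Z'-Z| \leq 2s$,
such that $D(v,Z') < D(v,Z)$ for more than an $\eps$ fraction of the seeds,
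then replace $Z$ by the $2K$-closed superset of $Z'$ given by
Lemma~\ref{closure_lemma}. Each step lowers the average of $D(v,Z)$ by more
than $\eps$, so there are at most $8K^2b/\eps$ steps.

The final set $Z$ is $2K$-closed. Suppose that $n_1$ of its elements were
added in passing to the sets $Z'$, and $n_2$ in the applications of
Lemma~\ref{closure_lemma}. By (\ref{chain_eq}) and (A4),
$$
2Kn_2 \leq \Psi(Z \mid \emptyset) \leq K(n_1+n_2).
$$
Hence $|Z| \leq 2n_1 \leq 32K^2bs/\eps = z$.

For each $v$, let $Y_v$ be a smallest set attaining $D(v,Z)$. Then $Y_v - B_v$
is independent modulo $Z$, and $r(Y_v \mid Z) \leq 2b$ by
Lemma~\ref{delta_lemma}(a). So $|Y_v| \leq 3b$.

Now let $|X| \leq s$. Apply Lemma~\ref{closure_lemma} to $Z \cup X$, with
$a = 4K$, to get a $4K$-closed set $Z' = Z \cup X \cup X_1$. Since
$$
4K|X_1| \leq \Psi(X \cup X_1 \mid Z) \leq 2K(|X|+|X_1|),
$$
we have $|Z'-Z| \leq 2|X| \leq 2s$. Let $T(X)$ consist of the checks $h$ with
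$r(h \mid Z') < r(h \mid Z)$. As $Z$ is $2K$-closed, $|T(X)| \leq 4K|X|$.

Because the process has stopped, $D(v,Z') = D(v,Z)$ for all but an $\eps$
fraction of the seeds. Fix such a seed, and put
$j = r(Y_v \mid Z) - r(Y_v \mid Z')$. By Lemma~\ref{delta_lemma}(b),
$$
D(v,Z') \leq \delta(Y_v \mid Z') \leq \delta(Y_v \mid Z) - 4K^2j
= D(v,Z') - 4K^2j.
$$
So $j = 0$, which proves (a), and equality holds throughout. In particular,
$\Psi(Y_v \mid Z') = \Psi(Y_v \mid Z)$. By Lemma~\ref{delta_lemma}(c), the two
sums agree term by term. Therefore,
\begin{equation}
r(h \mid Z' \cup Y_v) = r(h \mid Z \cup Y_v) \quad
\text{for all } h \notin T(X).
\label{unchanged_eq}
\end{equation}
Moreover, $Y_v$ attains $D(v,Z')$. Comparing it with $Y_v \cup X'$, we get
$\Psi(X' \mid Z' \cup Y_v) \leq 8K^2|X'|$. Thus all but at most $8K^2|X'|$
checks satisfy $r(h \mid Z' \cup Y_v \cup X') = r(h \mid Z' \cup Y_v)$.
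Together with (\ref{unchanged_eq}) and $X \subseteq Z'$, this proves (b).
\end{proof}

We fix $Z$ and the clusters $Y_v$ from now on. Call a seed $v$ \emph{heavy} if
$\cC^Z|_{Y_v}$ has a minimal word of weight at least $\ell$, and for each heavy
seed, fix such a word $\phi_v$.

\begin{corollary}
All but an $\eps$ fraction of the seeds are heavy.
\label{heavy_cor}
\end{corollary}
\begin{proof}
By (A4), at most $Kz$ checks fail to be circuits modulo $Z$. Each meets at
most $K$ of the clique models, and $K^2z \leq \eps N/b$ by (\ref{room_eq}).
The remaining seeds are heavy by Lemmas~\ref{heavy_lemma} and
\ref{extend_lemma}.
\end{proof}

\section{Connecting the Clusters\label{lead_section}}

Let $v$ be a heavy seed. A \emph{piece} for $v$ is a circuit modulo
$Z \cup Y_v$, of size at least two, together with a check that contains it.
The check is called the \emph{carrier} of the piece. The parity of a word
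$\bc \in \cC^Z$ on a piece is a linear function of $\bc|_{Y_v}$. We call the
piece \emph{odd} if this parity is odd when $\bc|_{Y_v} = \phi_v$.

A \emph{lead} from $v$ to a coordinate $x$ is a sequence $P_1,\ldots,P_j$ of
pieces for $v$, with $1 \leq j \leq L$, such that $P_1$ is odd, consecutive
pieces intersect, and $x \in P_j$. The lead \emph{avoids} a set of checks if
none of its carriers belongs to that set.

\begin{lemma}
Let $v$ be a heavy seed. Let $T$ be a set of at most $s/K$ checks whose union
is skew to $Y_v$ modulo $Z$, and let $T'$ be any set of at most $\ell/(2K)$
checks. Then, for all but at most $\eps N$ coordinates $x$, there is a lead
from $v$ to $x$ that avoids $T \cup T'$.
\label{lead_lemma}
\end{lemma}

\begin{proof}
Let $U_j$ be the set of coordinates reached by leads of length at most $j$
that avoid $T \cup T'$. We first follow a codeword until $U_j$ is large, and
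then use expansion.

By (A4), at most $K|Z \cup Y_v| \leq 2Kz$ checks fail to be circuits modulo
$Z \cup Y_v$. Let $F$ be the set of coordinates that vanish identically on
$\cC^{Z \cup Y_v}$. Every coordinate lies in a check, by (A2), and a check that
meets $F$ is not a circuit modulo $Z \cup Y_v$. Hence
$|F| \leq 2K^2z \leq d/4$.

By skewness, there is a word $\bc \in \cC^Z$ with $\bc|_{Y_v} = \phi_v$ that
vanishes on all the checks in $T$. Put $A_j = \bc \cap (F \cup U_j)$. Since
$\phi_v \subseteq A_0$, we have $|A_j| \geq \ell$ for all $j$. Suppose that
$|A_j| < d/2$. By (A2), the vector $A_j$ has odd weight on at least $|A_j|/K$
checks. None of these is in $T$, and at least $|A_j|/(2K)$ of them are outside
$T'$.

Let $h$ be one of the latter checks. As $\bc$ has even weight on $h$, the set
$\bc - A_j$ has odd intersection with $h$. This set is disjoint from $F$, and
by (F1), $h - F$ is a disjoint union of pieces. So some piece $P$ with carrier
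$h$ has odd intersection with $\bc - A_j$. If $|P \cap \bc|$ is odd, then $P$
is an odd piece. Otherwise, $|P \cap A_j|$ is odd, and so $P$ meets $U_j$. In
either case $P \subseteq U_{j+1}$, and $h$ contains an element of
$A_{j+1} - A_j$. Each coordinate lies in at most $K$ checks, and therefore
$$
|A_{j+1}| \geq \left(1 + \frac{1}{2K^2}\right)|A_j|.
$$
Since $2^K \geq n$, it follows that $|A_j| \geq d/2$, and hence
$|U_j| \geq d/4$, for $j = 2K^3$.

Now suppose that $|U_j| \geq d/4$ and $|\bar{U_j}| > \eps N$. Then
$\mu = \min\{|U_j|,|\bar{U_j}|\}$ is at least $\eps d/4$. By (A3), at least
$\mu/K$ checks meet both $U_j$ and $\bar{U_j}$. The number of checks that lie
in $T \cup T'$ or fail to be circuits modulo $Z \cup Y_v$ is at most
$$
\frac{s}{K} + \frac{\ell}{2K} + 2Kz \ \leq\ 3Kz \ \leq\ \frac{\eps d}{8K}
\ \leq\ \frac{\mu}{2K},
$$
by (\ref{room_eq}). Any other check that meets $U_j$ is itself a piece, and is
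contained in $U_{j+1}$. Thus $|U_{j+1}| \geq |U_j| + \mu/(2K^2)$. Within $2K^3$
such steps we have $|U_j| \geq N/2$, and within $2K^3$ more,
$|\bar{U_j}| \leq \eps N$. The total length is at most $6K^3 = L$.
\end{proof}

The leads will have to be chosen before we know which checks they should
avoid, so we choose them at random. A \emph{wiring} $\omega$ consists of a
coordinate $x$ and, for some of the heavy seeds $v$, a lead $\omega_v$ from $v$
to $x$. For the other seeds, $\omega_v$ is undefined. We write $\omega(v)$ for
the union of the pieces of $\omega_v$, with $\omega(v) = \emptyset$ if
$\omega_v$ is undefined. Thus $|\omega(v)| \leq KL$.

\begin{proposition}
There is a probability distribution on wirings with the following property.
Let $T$ be a set of at most $4K\sg'$ checks, and for each seed $v$, let $T_v$
be a set of at most $8K^2\lambda$ checks. If $\omega$ and $v$ are chosen
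independently at random, then with probability at least $1-5\eps$, the lead
$\omega_v$ is defined and avoids $T \cup T_v$.
\label{wiring_prop}
\end{proposition}

\begin{proof}
There are finitely many wirings, and finitely many choices of $(T,(T_v))$. By
the minimax theorem, it is enough to show that for any distribution on
$(T,(T_v))$, some fixed wiring fails with probability at most $5\eps$.

Given such a distribution, let $T^*$ be the set of checks that belong to $T$
with probability more than $\eps/L$. Define $T_v^*$ from $T_v$ in the same way.
By (\ref{local_params}) and (\ref{global_params}),
$$
|T^*| \leq 4K\sg' L/\eps = s/K, \qquad
|T_v^*| \leq 8K^2\lambda L/\eps = \ell/(2K).
$$
The union of the checks in $T^*$ has size at most $s$. By
Proposition~\ref{cluster_prop}(a) and Corollary~\ref{heavy_cor},
Lemma~\ref{lead_lemma} applies to all but a $2\eps$ fraction of the seeds.
Averaging over $x$, we find a coordinate $x$ such that all but a $3\eps$
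fraction of the seeds $v$ have a lead to $x$ avoiding $T^* \cup T_v^*$. These
leads form our wiring. Each has at most $L$ carriers, and so fails to avoid
$T \cup T_v$ with probability at most $2\eps$.
\end{proof}

Random wirings are henceforth drawn from this distribution.

\section{A Construction of the Cut-Set Minor\label{minor_section}}

An edge between seeds $u$ and $v$ will be represented inside the set
$\omega(u) \cup \omega(v)$. One more round of shortening makes these sets
independent of one another. It adds at most $\lambda$ coordinates to each
cluster. This number was fixed before $\ell$, which is why the leads survive.

\begin{lemma}
There are sets $Z^+ \supseteq Z$ and $Y_v^+ \supseteq Y_v$, with
$|Z^+ - Z| \leq \sg'-\sg$ and $|Y_v^+ - Y_v| \leq \lambda$, such that the
following hold. Let $|X| \leq \sg$, let $|X_v| \leq 2gKL$ for each seed $v$,
and let $u$, $v$, $\omega$ be independent and random. Then,
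\begin{itemize}
\item[(a)] with probability at least $1-\eps$, $Y_v^+$ is skew to $X$ modulo
$Z^+$; and
\item[(b)] with probability at least $1-\eps$, $\omega(u) \cup \omega(v)$ is
skew to $X \cup X_u \cup X_v$ modulo $Z^+ \cup Y_u^+ \cup Y_v^+$.
\end{itemize}
\label{pin_lemma}
\end{lemma}

\begin{proof}
Start with $Z^+ = Z$ and $Y_v^+ = Y_v$. Whenever (a) fails for some $X$, add
$X$ to $Z^+$. Whenever (b) fails for some $X$ and $(X_v)$, add $X$ to $Z^+$,
and add $X_v$ to $Y_v^+$ for every $v$.

The expectation of
$r(\omega(u) \cup \omega(v) \mid Z^+ \cup Y_u^+ \cup Y_v^+)$ is initially at
most $2KL$. It never increases, and each step of the second kind lowers it by
more than $\eps$. So there are at most $2KL/\eps$ such steps, and they add at
most $4gK^2L^2/\eps = \lambda$ coordinates to each $Y_v^+$.

The expectation of $r(Y_v^+ \mid Z^+)$ is initially at most $3b$, and its
increases total at most $\lambda$. Each step of the first kind lowers it by
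more than $\eps$, so there are at most $(3b+\lambda)/\eps$ such steps. The
process therefore stops, and the bound on $|Z^+ - Z|$ follows from
(\ref{global_params}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{host_prop}]
Choose independently a random seed $v_a$ for each vertex $a$ of $\G$, and a
random wiring $\omega^e$ for each edge $e$ of $\G$. To lighten the notation,
write $Y_a$, $Y_a^+$ and $\phi_a$ for the objects belonging to the seed $v_a$.
For an edge $e = aa'$, put
$$
W_e = \omega^e(v_a) \cup \omega^e(v_{a'}), \qquad
Z_e = Z^+ \cup Y_a^+ \cup Y_{a'}^+.
$$
Call $e$ \emph{good} if the following hold, with (G1) and (G3) required at both
ends $a$ of $e$.
\begin{itemize}
\item[(G1)] $Y_a^+$ is skew, modulo $Z^+$, to the union of the sets
$Y_{a''}^+$ over all vertices $a'' \neq a$.
\item[(G2)] $W_e$ is skew, modulo $Z_e$, to the union of all the sets
$Y_{a''}^+$ and all the sets $W_f$ with $f \neq e$.
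\item[(G3)] $Y_a$ is skew to $Z^+$ modulo $Z$, the lead $\omega^e_{v_a}$ is
defined, and each of its pieces is a circuit modulo $Z_e$.
\end{itemize}

\medskip
\noindent\emph{Step 1: most edges are good.}
Fix $e = aa'$. Condition on the seeds of all vertices other than $a$. The
union in (G1) has size at most $\sg$. By Lemma~\ref{pin_lemma}(a), (G1) fails
at $a$ with probability at most $\eps$.

For (G2), condition on the seeds of all vertices other than $a$ and $a'$, and
on all wirings other than $\omega^e$. Let $X$ be the union of the sets
$Y_{a''}^+$ and $\omega^f(v_{a''})$, over all $a'' \notin \{a,a'\}$ and all
edges $f$ at $a''$. For each seed $v$, let $X_v$ be the union of the sets
$\omega^f(v)$, over all edges $f \neq e$ at $a$ or $a'$. These sets are
determined by the conditioning, and $|X| \leq \sg$ and $|X_v| \leq 2gKL$. The
union in (G2) is contained in $Z_e \cup X \cup X_{v_a} \cup X_{v_{a'}}$. By
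Lemma~\ref{pin_lemma}(b), (G2) fails with probability at most $\eps$.

For (G3) at $a$, condition on $v_{a'}$, and put
$X = (Z^+ - Z) \cup Y_{a'}^+$. Then $|X| \leq \sg' \leq s$. Apply
Proposition~\ref{cluster_prop}, and let $T = T(X)$. If the seed $v$ satisfies
the conclusions of that proposition, let $T_v$ be the set of exceptional checks
in part (b) for $X' = Y_v^+ - Y_v$. Otherwise, let $T_v = \emptyset$. We have
$|T| \leq 4K\sg'$ and $|T_v| \leq 8K^2\lambda$. By
Proposition~\ref{wiring_prop}, with probability at least $1-6\eps$, the seed
$v_a$ satisfies the conclusions of Proposition~\ref{cluster_prop}, and
$\omega^e_{v_a}$ is defined and avoids $T \cup T_{v_a}$. In that event, $Y_a$ is
skew to $Z^+$ modulo $Z$, and each carrier of the lead is skew to $Z_e$ modulo
$Z \cup Y_a$. So (G3) holds at $a$.

Altogether, $e$ fails to be good with probability at most $15\eps$. We can
therefore fix the seeds and wirings so that the number of edges that are not
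good is at most
$$
15\eps \cdot \frac{Mg}{2} = \frac{2^q}{32(q+1)}.
$$
Let $\G'$ be the graph formed by the good edges and their ends.

\medskip
\noindent\emph{Step 2: the coordinates of the minor.}
Let $a$ be a vertex of $\G'$. By (G3), $v_a$ is heavy, and $\phi_a$ is a minimal
word of $\cC^{Z^+}|_{Y_a}$. Use Lemma~\ref{extend_lemma} to extend it to a
minimal word $\phi_a^+$ of $\cC^{Z^+}|_{Y_a^+}$. Put $S_a = Y_a^+ - \phi_a^+$,
and choose a coordinate $t_a \in \phi_a$. By minimality,
\begin{equation}
\bc|_{Y_a^+} = c_{t_a}\,\phi_a^+ \quad
\text{for all } \bc \in \cC^{Z^+ \cup S_a}.
\label{rigid_eq}
\end{equation}
By (G1), some word of $\cC^{Z^+}$ equals $\phi_a^+$ on $Y_a^+$ and vanishes on
$Y_{a''}^+$ for all $a'' \neq a$. Taking sums of such words, we find that
\begin{equation}
\text{for each $\alpha \in \F_2^{V(\G')}$, some $\bc \in \cC^{Z^+}$ has
$\bc|_{Y_a^+} = \alpha_a \phi_a^+$ for all $a \in V(\G')$.}
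\label{free_eq}
\end{equation}

Now let $e = aa'$ be a good edge, and put $R = Z^+ \cup S_a \cup S_{a'}$. By
(\ref{free_eq}), $t_a$ and $t_{a'}$ are distinct and form an independent set
modulo $R$. By (\ref{rigid_eq}),
$\cC^{R \cup \{t_a,t_{a'}\}} = \cC^{Z_e}$. Consider a piece $P$ of the lead
$\omega^e_{v_a}$. By (\ref{rigid_eq}), the parity of a word $\bc \in \cC^R$ on
$P$ equals $c_{t_a}$ if $P$ is odd, and equals $0$ otherwise. Since $P$ is a
circuit modulo $Z_e$, it follows that $P \cup \{t_a\}$ is a circuit modulo $R$
in the first case, and that $P$ is a circuit modulo $R$ in the second. The same
holds at $a'$.

The two leads start with odd pieces, and end at a common coordinate. So $t_a$
and $t_{a'}$ lie in the same component of $W_e \cup \{t_a,t_{a'}\}$, in the
code $\cC^R$. By (F3), there is a circuit modulo $R$ of the form
$\{t_a,t_{a'}\} \cup Q_e$, with $Q_e \subseteq W_e - \{t_a,t_{a'}\}$. The set
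$Q_e$ is non-empty, because $\{t_a,t_{a'}\}$ is independent modulo $R$. Choose
$y_e \in Q_e$, and put $S_e = Q_e - \{y_e\}$. Then
\begin{equation}
c_{y_e} = c_{t_a} + c_{t_{a'}} \quad
\text{for all } \bc \in \cC^{R \cup S_e}.
\label{edge_eq}
\end{equation}
Moreover, by (F2), $Q_e$ is a circuit modulo $Z_e$, and so $S_e$ is independent
modulo $Z_e$.

\medskip
\noindent\emph{Step 3: identifying the minor.}
Let $S$ be the union of $Z^+$ and all the sets $S_a$ and $S_e$, for
$a \in V(\G')$ and $e \in E(\G')$. By (\ref{edge_eq}), for each
$\bc \in \cC^S$, the vector $(c_{y_e},\ e \in E(\G'))$ belongs to $\cC[\G']$.

Conversely, let $\alpha \in \F_2^{V(\G')}$, and take $\bc$ as in
(\ref{free_eq}). Let $e$ be a good edge. Since $S_e$ is independent modulo
$Z_e$, (G2) provides a codeword that agrees with $\bc$ on $S_e$, and vanishes
on $Z^+$, on all the sets $Y_a^+$, and on all the sets $W_f$ with $f \neq e$.
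Adding these codewords to $\bc$, one for each good edge, we obtain a word of
$\cC^S$ whose value at each $t_a$ is $\alpha_a$. By (\ref{edge_eq}), its value
at $y_e$ is $\alpha_a + \alpha_{a'}$ for each good edge $e = aa'$.

As $\G'$ is a simple graph, this also shows that the coordinates $y_e$ are
distinct and lie outside $S$. The projection of $\cC^S$ onto them is
$\cC[\G']$.
\end{proof}

This completes the proof of Theorem~\ref{main_theorem}.

\section{The Complexity of ML Decoding\label{complexity_section}}

\subsection{Lower Bounds}

We now let $\cC$ denote an arbitrary $[n,k,d]$ code again. Over a binary-input
memoryless channel, ML decoding amounts to finding a codeword $\bc$ that
minimizes $\sum_i \gamma_i c_i$, where $\gamma$ is the vector of log-likelihood
ratios. Over the additive white Gaussian noise channel, every real vector
$\gamma$ can occur. We need only a small set of them. Define $\ML(\cC)$ to be
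the least size of a Boolean circuit that, given $\gamma \in \{-1,0,n\}^n$,
outputs a minimizing codeword. The circuit may depend on $\cC$ in any way, so
unlimited preprocessing is allowed. A polynomial-time ML decoding algorithm for
a family of codes gives a polynomial bound on $\ML(\cC)$.

The link between ML decoding and maximum cuts used below is well known; see,
for example, \cite{BN90}.

\begin{theorem}
Let $\cC$ be an $[n,k,d]$ code of check weight at most $\D$, and let
$1 \leq m \leq d/\Lam^c$. Then the size of a maximum cut, in graphs with at
most $m$ edges, can be computed by a circuit of size at most $\ML(\cC)$ plus a
fixed polynomial in $m$.
\label{maxcut_theorem}
\end{theorem}
\begin{proof}
Fix a minor $\cC[\G']$ of $\cC$ as in Proposition~\ref{host_prop}. It does not
depend on the input graph $\cG$. The circuit of Lemma~\ref{host_lemma} finds
the further coordinates to be shortened and punctured so as to obtain
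$\cC[\cG]$. Give cost $n$ to all shortened coordinates of $\cC$, cost $0$ to all
punctured ones, and cost $-1$ to the rest. Only the costs of the $|E(\G')|$
coordinates of $\cC[\G']$ depend on $\cG$; the others are constants.

A codeword that is nonzero on a shortened coordinate has positive cost, while
$\0$ has cost zero. So a minimizing codeword projects to a word of largest
weight in $\cC[\cG]$, which is a maximum cut of $\cG$.
\end{proof}

\begin{corollary}
Let $\alpha > 0$, and let $\cC_i$, $i \geq 1$, be $[n_i,k_i,d_i]$ codes of check
weight at most $\D_i$, such that for all large $i$,
$$
n_i < n_{i+1} \leq n_i^{O(1)}, \qquad d_i \geq n_i^{\alpha}, \qquad
\D_i\, n_i/k_i \leq n_i^{\alpha/(2c)}.
$$
If $\ML(\cC_i)$ is bounded by a polynomial in $n_i$, then
$\mathrm{NP} \subseteq \mathrm{P/poly}$.
\label{NP_cor}
\end{corollary}
\begin{proof}
For large $i$, the quantity $d/\Lam^c$ for $\cC_i$ is at least
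$n_i^{\alpha/3}$. Given a large $m$, take the first $i$ with
$n_i^{\alpha/3} \geq m$. Then $n_i \leq m^{O(1)}$, and
Theorem~\ref{maxcut_theorem} gives circuits of polynomial size for the maximum
cut problem, which is NP-hard.
\end{proof}

For a quantitative bound, we use the following non-uniform version of the
exponential time hypothesis \cite{IPZ}.
\begin{quote}
(H)\ There is a constant $\tau > 0$ such that, for all large $m$, every circuit
that decides satisfiability of 3-CNF formulas with at most $m$ clauses has size
at least $2^{\tau m}$.
\end{quote}
By an \emph{LDPC family}, we mean any family of codes of bounded check weight
whose lengths tend to infinity.

\begin{corollary}
Assume \emph{(H)}. There are constants $\tau' > 0$ and $m_0$ such that
$$
\ML(\cC) \ \geq\ 2^{\tau' d/\Lam^c}
$$
for every code with $d/\Lam^c \geq m_0$. In particular, the following hold for
every LDPC family whose rate is bounded away from zero.
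\begin{itemize}
\item[(a)] If the family has ML decoders of polynomial size, then
$d = O(\log^{c+1} n)$.
\item[(b)] If $d/n$ is also bounded away from zero, then
$$
\Omega\left(\frac{\kappa(\cC)}{\log^c n}\right) \ \leq\ \log \ML(\cC)
\ \leq\ \kappa(\cC) + O(\log n).
$$
\end{itemize}
\label{ETH_cor}
\end{corollary}
\begin{proof}
The standard polynomial-time reduction takes a 3-CNF formula with $m$ clauses
to an instance of maximum cut with $O(m)$ edges \cite[Chapter~9]{Pap94}. So the
main assertion follows from Theorem~\ref{maxcut_theorem}. For the families in
question, $\Lam = O(\log n)$, and (a) is immediate. The lower bound in (b)
holds because $d = \Omega(n)$ and $\kappa(\cC) \leq n$. The upper bound is
given by the min-sum algorithm on a minimal realization on a cubic tree
\cite{For03},\cite{K1}.
\end{proof}

\subsection{Sharpness}

The following examples show that the form of the bound $d/\Lam^c$ is right, as
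far as its dependence on distance, length and rate is concerned.

\begin{example}
Take a direct sum of copies of one code of length $n_0$ from an asymptotically
good LDPC family. It has positive rate, distance $d = \Theta(n_0)$, and
$\ML(\cC) \leq 2^{O(d)} n^{O(1)}$. Each of its minors with a single component
has length $O(d)$. So the dependence on $d$ in Theorem~\ref{main_theorem} and
Corollary~\ref{ETH_cor} cannot be better than linear.
\end{example}

\begin{example}
The cycle code of a cubic graph of girth $\Theta(\log n)$ has check weight
three, rate more than $1/3$, and distance $\Theta(\log n)$. It has a
polynomial-time ML decoder, and $\cC[K_5]$ is not among its minors \cite{K2}.
So the logarithm in (\ref{Lam_def}) cannot be removed, and
Corollary~\ref{ETH_cor}(a) is tight up to the power of the logarithm.
\end{example}

\begin{example}
The repetition code has check weight two and distance $n$, and is trivial to
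decode. So the factor $n/k$ in (\ref{Lam_def}) cannot be removed.
\end{example}

\section{Concluding Remarks\label{conclusion}}

Cycles in a Tanner graph make large minimum distance possible with simple
local constraints. Our results show that, under standard hypotheses, this
always comes at the cost of efficient worst-case ML decoding, however the graph
is designed.

Theorem~\ref{main_theorem} gives nothing when the check weight is comparable to
the distance. It also does not apply directly to sparse realizations with state
variables, such as those of turbo codes, because the proof shortens coordinates
of the local constraints, and a channel output cannot assign a cost to a state
variable. We expect the hardness result to hold regardless.

\begin{conjecture}
For every $\alpha > 0$, there is an $\alpha' > 0$ such that every sufficiently
long $[n,k,d]$ code with $k,d \geq \alpha n$ has as a minor the cut-set code of
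every graph with at most $n^{\alpha'}$ edges.
\end{conjecture}

Three questions remain for LDPC codes themselves. We do not know whether
cut-set codes can be replaced in Theorem~\ref{main_theorem} by arbitrary codes
with sparse parity-check matrices. Our reduction uses three different costs,
and so leaves open the complexity of hard-decision ML decoding. Finally, it
would be interesting to know whether the bound in Corollary~\ref{ETH_cor}(a)
can be lowered to $O(\log n)$. Among LDPC codes of positive rate that can be ML
decoded in polynomial time, cycle codes would then have the best possible order
of minimum distance.

\appendix

\section{Proof of Lemma~\ref{host_lemma}\label{host_app}}

Subdivide each edge of $\cG$ twice. Then replace each original vertex of degree
$j$ by a path on $j$ vertices, each incident with one of its edges. This gives
a simple graph $\cG'$, with at most $4m$ vertices and maximum degree at most
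three, that has $\cG$ as a minor. We find a subdivision of $\cG'$ in $\G'$.

Call a point $x \in \{0,1\}^q$ \emph{faulty} if some deleted edge has an end of
the form $(x,i)$. At most a $1/(16(q+1))$ fraction of the points are faulty.
The \emph{canonical path} from $x$ to $y$ visits the points
$(y_1,\ldots,y_j,x_{j+1},\ldots,x_q)$, $j = 0,\ldots,q$. For independent
uniform $x$ and $y$, each of these points is uniform. So the path contains a
faulty point with probability at most $1/16$. Call $x$ \emph{sound} if at most
a quarter of the canonical paths from $x$ contain a faulty point. At least
three quarters of the points are sound, and we map the vertices of $\cG'$
injectively to sound points.

Consider an edge of $\cG'$ whose ends are mapped to $x$ and $x'$. For at least
half of the points $y$, the canonical paths from $x$ and $x'$ to $y$ are both
free of faulty points. Choose such a $y$ uniformly, independently for each
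edge. The union of the two paths contains a path from $x$ to $x'$, which we
call the \emph{route} of the edge. For a fixed point $w$, the expected number
of routes through $w$ is at most
$$
3 \cdot 2 \cdot \sum_x
\Pr_y[\text{$w$ lies on the canonical path from $x$ to $y$}]
\ \leq\ 6(q+1),
$$
where $y$ is now uniform over $\{0,1\}^q$. By the Chernoff bound, the number of
routes through $w$ exceeds $36(q+1)$ with probability at most $2^{-36(q+1)}$.
So with probability at least $1/2$, every point lies on at most
$36(q+1) \leq \rho-1$ routes. In that case, represent a vertex mapped to $x$ by
$(x,1)$. Represent each interior point $w$ of each route by its own vertex
$(w,i)$ with $i \geq 2$. This gives the required subdivision.

The random choices can be supplied independently of $\cG$, by giving each edge
of $\cG'$ a random ordering of $\{0,1\}^q$ and taking the first suitable $y$.
Given the orderings, the procedure runs in time polynomial in $m$, and
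recognizes success. The input graph is described by polynomially many bits. By
the union bound, some fixed list of polynomially many choices of the orderings
therefore contains a successful choice for every input. Building this list into
the circuit proves the last assertion of the lemma. \qed

\section{Proof of Lemma~\ref{region_lemma}\label{region_app}}

We use the following theorem of Plotkin, Rao and Smith \cite{PRS}. There is an
absolute constant $c_1$, which we take to be a positive integer, such that for
all positive integers $l$ and $p$, a graph on $N' \geq 2$ vertices has at least
one of the following:
\begin{itemize}
\item[(i)] a set of at most $c_1(N'/l + l p^2 \log N')$ vertices whose removal
leaves no connected component with more than $2N'/3$ vertices;
\item[(ii)] $p$ disjoint, pairwise adjacent connected subgraphs, each of radius
at most $c_1 l \log N'$.
\end{itemize}
Put $l = 24c_1K^2$, $b_0 = p^2(c_1 l K + 1)$ and $b = 24K^2b_0$. Suppose that
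$N \geq b$, and that the clique models found so far occupy a set $V$ of fewer
than $N/(24K^2)$ vertices. Apply the theorem to $G - V$.

Suppose that (i) holds. Adding $V$ to the set in (i), and using
$\log N \leq K$, we get a set $S$ with
$$
|S| \ \leq\ \frac{N}{24K^2} + \frac{N}{24K^2} + b_0 \ \leq\ \frac{N}{8K^2},
$$
such that no connected component of $G - S$ has more than $2N/3$ vertices. Some
union $U$ of these components satisfies $N/6 \leq |U| \leq 2N/3$. By (A3), at
least $N/(6K)$ checks meet both $U$ and $\bar{U}$. Each of them meets $S$, since
a check is a clique of $G$. By (A1), $|S| \geq N/(6K^2)$, a contradiction.

Hence (ii) holds. In each of the $p$ subgraphs, keep only a centre and, for
each of the other subgraphs, a shortest path from the centre to the end of one
chosen edge joining the two. This gives a clique model, disjoint from $V$, on
at most $b_0$ vertices. By (A1), its region has size at most $K^2b_0 \leq b$.
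We can continue until the models occupy at least $N/(24K^2)$ vertices, by which
time there are at least $N/b$ of them. \qed

\end{document}
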